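# Nearest Common Ancestors with Linking: Optimal Worst-Case and Amortized Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabow showed that $m$ link and nearest-common-ancestor operations on $n$ vertices take $O(n+m\,\alpha(m,n))$ total time and $O(m+n)$ space. We give a deterministic structure that keeps this total time, uses $O(n)$ space, and performs every operation in $O(\log n/\log\log n)$ worst-case time. This is optimal, and improves the $O(\log n)$ worst-case bound of dynamic trees. We also determine the worst-case trade-off: for link time $t\ge\log^{\varepsilon}n$, the optimal query time is $\Theta(\log n/\log t)+n/t^{\Theta(t)}$. The second term rests on a new cell-probe lower bound for forests.

## 1. Introduction

We maintain a rooted forest, initially $n$ isolated vertices, under two on-line operations.

- $\mathrm{link}(x,y)$ makes $y$ a child of $x$. Here $y$ must be the root of a tree not containing $x$.
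- $\mathrm{nca}(x,y)$ returns the nearest common ancestor of $x$ and $y$, or $\emptyset$ if they are in different trees.

We write $m$ for the number of operations and $q$ for the number of queries. Upper bounds are for a RAM with $\Theta(\log n)$-bit words. The value $n$ is known, and $O(n)$ initialization time is allowed. Logarithms are base 2. Following [G], put
$$A_1(j)=2^j,\qquad A_i(1)=2,\qquad A_i(j)=A_{i-1}(A_i(j-1))\quad(i,j\ge2),$$
$$\alpha(m,n)=\min\{i: A_i(4\lceil m/n\rceil)\ge n\},\qquad \alpha(n)=\alpha(n,n).$$

### Previous results

Gabow [G] achieves total time $O(n+m\,\alpha(m,n))$ and space $O(m+n)$. This extends a result of Harel and Tarjan [HT] for links between roots. The bound is amortized: one link may rebuild an entire tree.

To our knowledge, the best worst-case bound covering both operations is the $O(\log n)$ of Sleator and Tarjan [ST]. The succinct trees of Navarro and Sadakane [NS] answer queries in $O(\log n/\log\log n)$ time, but take $O(\log^{1+\varepsilon}n)$ time to attach a subtree. Cole and Hariharan [CH] achieve constant worst-case time for inserting single vertices, but do not support linking two trees.

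Linking roots implements union, and nca tests whether two elements are in the same set. So the cell-probe lower bounds for Boolean union-find [KST], which extend those of [FS, ABR], apply:

- **(L1)** Worst-case link time $t\ge2$ forces worst-case query time $\Omega(\log n/\log t)$.
- **(L2)** Sequences with $q\ge n$ queries require total time $\Omega(q\,\alpha(q,n))$.

For union-find itself, Alstrup, Ben-Amram and Rauhe [ABR] attain the optimal worst-case and amortized bounds simultaneously.

Pătraşcu and Thorup [PT] showed that, for incremental graph connectivity, insertion time $o(\log n/\log\log n)$ forces query time $n^{1-o(1)}$. Their hard instance closes cycles, so it does not apply to forests.

### New results

**Theorem 1.** For every integer $t$ with $\max\{2,\log n/\log\log n\}\le t\le n$, there is a deterministic $O(n)$-space structure with all of the following properties:

1. A link takes $O(t)$ worst-case time.
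2. A query takes $O(\log n/\log t+\alpha(n))$ worst-case time.
3. Any sequence containing $q$ queries takes $O(n+q\,\alpha(n+q,n))$ total time. The value $q$ need not be known.

In particular, both operations can take $O(\log n/\log\log n)$ worst-case time while property 3 holds.

Since $q\le m\le n+q$, Theorem 1 implies Gabow's theorem. Both terms of the query time are necessary. The first is forced by (L1). The second is forced by (L2) with $q=n$, for any structure that, like ours, spends $O(n)$ total time in links.

The next two theorems cover faster links as well.

**Theorem 2.** For every integer $2\le t\le n$, there is a deterministic $O(n)$-space structure with worst-case link time $O(t)$ and worst-case query time $O(\log n/\log t+n/t^t)$.

**Theorem 3.** There is an absolute constant $c$ with the following property. Consider a zero-error randomized cell-probe structure with $w$-bit cells and addresses, where $w\ge\log n\ge2$. Suppose that in every legal operation sequence each link makes at most $t$ expected probes and each query at most $t_q$, where $t\ge1$ is an integer and $t_q\ge1$. Then
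$$t_q\ \ge\ n/(wt)^{ct}.$$
This holds even if a query only reports whether its arguments are in the same tree.

Apply Theorem 2 with $t$ divided by a suitable constant, and combine it with Theorem 3 and (L1). This gives the trade-off.

**Corollary 4.** Fix $\varepsilon>0$ and let $w=\Theta(\log n)$. For worst-case link time $t$ with $\log^\varepsilon n\le t\le n$, the optimal worst-case query time is
$$\Theta\!\left(\frac{\log n}{\log t}\right)+\frac{n}{t^{\Theta(t)}}.$$

Theorem 3 also sharpens the bound of [PT] for general graphs. Their proof gives $t_q\ge n^{1-2\delta}$ for $t=o(\delta^2\log n/\log\log n)$. Ours gives this for $t$ up to a constant times $\delta\log n/\log\log n$.

**Methods.** We use nested clusters as in [G], and the high-degree hierarchy that Blum [B] introduced for union-find. The new ingredient is to control the clustering by a preorder-numbered tree on the possible ranks. One analysis then gives both worst-case and amortized bounds.

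The lower bound uses epochs [FS], the batched verification and filter ideas of [PT], and cell sampling [PTW, L]. Its new ingredients are a verification test that never closes a cycle, even on wrong guesses, and a repeated sampling argument that gives the tight exponent.

## 2. Two tools

The *median* of vertices $x_1,x_2,x_3$ in a tree is the unique vertex $c$ on all three pairwise paths. Their *tripod* is $(c;e_1,e_2,e_3)$, where $e_j$ is the first edge on the path from $c$ to $x_j$, or $\bot$ if $x_j=c$. This is an unrooted form of Gabow's characteristic ancestors. In a rooted tree, $\mathrm{nca}(x,y)$ is the median of $x$, $y$ and the root.

If a tree is partitioned into connected parts, its *quotient* is the tree obtained by contracting each part. Quotient edges are identified with original edges.

**Lemma 5.** Let $(C;e_1,e_2,e_3)$ be the tripod, in the quotient, of the parts containing $x_1,x_2,x_3$. Put $x_j'=x_j$ if $e_j=\bot$, and otherwise let $x'_j$ be the endpoint of $e_j$ in $C$. Then $x_1',x_2',x_3'$ lie in $C$ and have the same median as $x_1,x_2,x_3$.

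*Proof.* The path from $x_i$ to $x_j$ projects to a quotient path through $C$. Its intersection with $C$ is the path from $x_i'$ to $x_j'$. Hence the median of the primed vertices lies on all three original paths. ∎

The only data structure we import is the following.

> **Cole–Hariharan [CH].** A rooted tree growing to at most $N$ nodes can be maintained in $O(N)$ space, after $O(N)$ initialization time, so that leaf insertions and nca queries take $O(1)$ worst-case time.

**Lemma 6 (the store).** Consider a collection of trees with labelled edges that has at most $N$ nodes at any time. In $O(N)$ space, after $O(N)$ initialization time, we can:

- create a one-node tree, add a leaf, or find a tripod within one tree, in $O(1)$ worst-case time;
- list and discard a tree, in worst-case time linear in its size.

*Proof.* Root each tree at its first node, and keep depths, parent edges and child lists. Represent all the trees in one Cole–Hariharan instance, below a common dummy root, as follows.

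Each node $v$ has a pointer $\mathrm{last}(v)$, initially $v$. To add a child $u$ of $v$, insert an auxiliary node $\hat u$ below $\mathrm{last}(v)$, insert $u$ below $\hat u$, and set $\mathrm{last}(v)=\hat u$. The *owner* of both $v$ and $\hat u$ is $v$.

The nodes owned by $v$ form a downward path, and contracting these paths recovers the stored trees. So the nca of two stored nodes is the owner of their nca in the instance. A median $c$ is the deepest of the three pairwise ncas.

Now let $x\ne c$. If $c$ is not an ancestor of $x$, the first edge from $c$ towards $x$ is the parent edge of $c$. Otherwise it is $cu$, where $\hat u$ is the nca of $\mathrm{last}(c)$ and $x$ in the instance.

Space is reclaimed by global rebuilding [O]. Keep the live nodes in a doubly linked list in order of creation, and repeat the following cycle:

1. During $N$ insertions, initialize a spare instance, doing $O(1)$ work per insertion.
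2. Scan the list, copying two nodes to the spare instance per insertion.
3. When the scan reaches the end of the list, exchange the two instances.

Parents precede children in the list, and only whole trees are discarded, so the copying is valid. The scan ends within $N+1$ insertions. Hence an instance receives $O(N)$ nodes between initializations. ∎

## 3. A structure controlled by a schedule

### 3.1 Schedules

Let $L=\lfloor\log n\rfloor$. Consider an ordered rooted tree whose nodes are numbered $0,\dots,L$ in preorder. Write $p(b)$ for the parent of $b$ and $\mathrm{dep}(b)$ for its depth, so $\mathrm{dep}(b)\le b$. A node counts as its own ancestor.

The *spine* is the path from $0$ to $L$. Let $\sigma(r)$ be the largest spine node that is at most $r$. We call the tree a *schedule* if
$$\mathrm{dep}(r)\le 2\sigma(r)+1\quad\text{for all } r. \tag{1}$$

The descendants of any node $a$ form an interval starting at $a$. For a spine node, this interval ends at $L$. Three facts follow.

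- **(S1)** For $r<L$, the node $p(r+1)$ is an ancestor of $r$.
- **(S2)** Let $r<r'$, let $a$ be their nearest common ancestor, and let $b$ be the child of $a$ towards $r'$. Then $b>r$. If $\sigma(r)<\sigma(r')$, then $a=\sigma(r)$ and $b$ is the next spine node.
- **(S3)** If $b>r$, then $p(b)\ge\sigma(r)$.

Define
$$J=\max_{b\ge1}\,(b-p(b)),\qquad \Lambda=\sum_{b=1}^{L}2^{-p(b)}.$$

Every tree of the forest will have a *rank* in $\{0,\dots,L\}$. Let $D\ge1$ bound $\mathrm{dep}(r)$ for all ranks $r$ that occur. The height of the schedule is always such a bound.

**Proposition 7.** Every schedule yields an $O(n)$-space structure with worst-case query time $O(D)$, worst-case link time $O(D+2^J)$, and total link time $O(n+n\Lambda)$. Queries do not modify the structure.

The rest of this section proves the proposition.

### 3.2 Representation

Let $T$ have rank $r$, and let $0=a_0<a_1<\dots<a_k=r$ be the schedule path to $r$. We keep nested partitions $P_0,\dots,P_k$ of $T$ into connected *clusters*. The partition $P_0$ consists of the single vertices, and $P_k=\{T\}$.

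A cluster of $P_i$ has *index* $i$ and *level* $a_i$. The cluster of $P_k$ is the *top*. The *chain* of a vertex is the list of clusters containing it, in order of index. We store the following.

- Each cluster has its level and, unless it is the top, a pointer to its parent cluster.
- Each cluster of positive index has its quotient by its child clusters, held in the store. Every edge of $T$ belongs to exactly one such quotient.
- An edge in the quotient of an index-$i$ cluster has an array for each endpoint. Entries $0,\dots,i-1$ are the corresponding clusters of that endpoint's chain. Any later entries are ignored.
- The top and the root of $T$ point to each other. The top also holds an integer *weight* $\omega(T)\le|T|$.

We maintain two invariants:
$$2^r\le\omega(T)<2^{r+1}, \tag{2}$$
$$|P_i|\le \omega(T)/2^{a_i}\quad\text{whenever } a_i\ge\sigma(r). \tag{3}$$

A single vertex has rank 0 and weight 1. The weight may be much smaller than the size. This is what lets us attach a small tree without visiting the top of a large one.

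### 3.3 Queries

Compute the chains of $x$ and $y$. If their tops differ, return $\emptyset$. Otherwise let $x_1,x_2,x_3$ be $x$, $y$ and the root, and compute the root's chain too.

Now descend from the top. At a cluster of index $i\ge1$, we maintain that it contains $x_1,x_2,x_3$, and that we have pointers to arrays giving entries $0,\dots,i-1$ of their chains.

Find the tripod of the three index-$(i-1)$ clusters in the stored quotient, and replace each $x_j$ by $x_j'$ as in Lemma 5. If $x_j'$ comes from an edge, use that edge's array. Entry $i-1$ of the edge's two arrays identifies the correct endpoint. Then move to the median cluster.

Each step takes $O(1)$ time and preserves the median. The cluster reached at index 0 is the answer. The time is $O(D)$.

### 3.4 Links

To *flatten* a tree to one of its levels $a$, discard all its clusters of level greater than $a$, and collect the edges of their quotients. Entry $\mathrm{dep}(a)$ of the edge arrays identifies the level-$a$ clusters that each collected edge joins. We thus obtain adjacency lists for the quotient of the whole tree by its level-$a$ clusters. The time is linear in the number of clusters of level at least $a$.

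Call the two trees being linked $S$ and $T$, with ranks $r\le r'$. Let the new edge be $uv$, with $u\in S$ and $v\in T$. Its direction matters only in Step 3.

**Step 1: climb.** Follow the chains of both endpoints in lockstep. Stop when both are complete, or when one is complete with top level $\rho$ and the other has reached a level $b$ with $\sigma(b)>\sigma(\rho)$. In either case we know which tree is $S$, and whether $\sigma(r)=\sigma(r')$.

This takes $O(\min\{D,r+1\})$ time. Indeed, by (1) the chain of $u$ ends by index $2r+1$. So does the chain of $v$ if $\sigma(r')=\sigma(r)$. Otherwise the chain of $v$ reaches the next spine node at index $\mathrm{dep}(\sigma(r))+1\le r+1$.

**Step 2: merge.**

*Case $r=r'$.* Let $b=r+1$ and $a=p(b)$. By (S1), both trees have level $a$. Flatten both to $a$, and join the resulting quotients by $uv$. Create a top of level $b$ with this quotient and with weight $\omega(S)+\omega(T)$.

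*Case $r<r'$.* Take $a$ and $b$ as in (S2). They can be read from the portions of the chains found in Step 1. Let $C$ be the level-$b$ cluster containing $v$. Flatten $S$ to $a$. Add the resulting quotient to the quotient of $C$ by leaf insertions, starting with the edge $uv$. The vertices of $S$ now belong to $C$, and hence to all clusters above $C$.

If $\sigma(r)<\sigma(r')$, the weight of $T$ stays unchanged. Otherwise add $\omega(S)$ to it. If the weight is now at least $2^{r'+1}$, *promote* the merged tree: flatten it to $p(r'+1)$, and create a top of level $r'+1$ with the resulting quotient and the same weight.

In both cases, new quotients are built by leaf insertions, and each inserted cluster gets its new parent pointer. The arrays of $uv$ are entries $0,\dots,\mathrm{dep}(a)$ of the two chains. They have length at most $r+1$.

**Step 3: update the root.** After $\mathrm{link}(x,y)$, the root is the old root of $x$'s tree. If the climb from $x$ did not reach its top, then that top and root are unchanged. Otherwise we know the root. We also know the final top, since it is new, or is the old top of $x$, or is the top to which $y$ pointed. So the two pointers can be updated in $O(1)$ time.

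### 3.5 Correctness

Clusters remain connected. Flattening to index $i$ leaves entries $0,\dots,i$ of every chain unchanged, and the collected edges move to a quotient of index $i+1$. So all edge arrays remain valid.

Weights remain at most sizes, so no rank exceeds $L$. The sum of the two weights is less than $2^{r'+2}$, so a single rank increase suffices to restore (2).

For (3), first suppose $\sigma(r)<\sigma(r')$. Then $T$ gains clusters only at levels at most $\sigma(r)$, which (3) does not constrain.

Now suppose $\sigma(r)=\sigma(r')$. At levels up to $a$, the cluster counts add, and so do the weights. At retained higher levels, the counts are unchanged. If a top of level $r'+1$ is created, it satisfies (3) by (2). Since $\sigma(r'+1)\ge\sigma(r')$, no retained level becomes newly constrained.

### 3.6 Time and space

Every flattening has the same form. A tree of current rank $\rho$ and weight $\omega<2^{\rho+2}$, satisfying (3), is flattened to $a=p(b)$ for some $b>\rho$. Its level-$a$ clusters then receive a parent of level $b$.

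**Worst case.** By (S3), $a\ge\sigma(\rho)$. By (3), the number of clusters of level at least $a$ is at most
$$2\omega/2^a<2^{\rho+3-a}\le 2^{b-a+2}\le 2^{J+2}.$$
A link performs at most two flattenings, so it takes $O(D+2^J)$ time.

**Total time.** A level-$a$ cluster, for $a\ge1$, is created only when two trees of rank below $a$ form a tree of rank $a$. That tree has at least $2^a$ vertices, and the rank of a vertex's tree never decreases. Hence, for every $a\ge0$,
$$\text{at most } n/2^a \text{ clusters of level } a \text{ are ever created.} \tag{4}$$
In particular, at most $2n$ clusters are ever created or discarded.

Whenever a level-$a$ cluster receives a new parent, that parent's level $b$ is a schedule child of $a$. Since $b>\rho$, it exceeds the level of the previous parent. So a cluster receives at most one parent of each level. By (4), the number of insertions into the store is at most $\sum_b n/2^{p(b)}=n\Lambda$.

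A link between two trees of rank at least $a$ decreases the number of such trees. That number increases only when a level-$a$ cluster is created. So at most $n/2^a$ links have $r\ge a$, and
$$\sum_{\text{links}}(r+1)\le\sum_{a\ge0}n/2^a=2n. \tag{5}$$
This bounds the total cost of climbing. The total link time is therefore $O(n+n\Lambda)$.

**Space.** By (5), the edge arrays occupy $O(n)$ words. Each cluster is a node of at most one live quotient, so Lemma 6 applies with $N=2n$. This proves Proposition 7. ∎

## 4. Proofs of the upper bounds

Throughout this section, $j=\lfloor\log t\rfloor$, so $1\le j\le L$.

### 4.1 Proof of Theorem 2

Use the *block schedule*
$$p(b)=j\lfloor (b-1)/j\rfloor.$$
It is numbered in preorder, and all multiples of $j$ up to $L$ lie on its spine. Every node is a spine node or a child of one, so (1) holds. Also $J\le j$ and $\mathrm{dep}(b)=\lceil b/j\rceil$.

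Put $R=2j(t+1)$, so that $2^R\ge t^{t+1}$. We apply Proposition 7 to a subforest, whose trees we call *pieces*. On $\mathrm{link}(x,y)$, find the tops of both pieces. If both have rank at least $R$, only record $x$ as the *external parent* of $y$. Otherwise link the pieces.

No rank exceeds $R$. This is clear if $R>L$. Otherwise $R$ is a spine node, so absorbing a piece of lower rank does not change the weight of a rank-$R$ piece. Two pieces of rank below $R$ produce rank at most $R$. We may therefore take
$$D=\min\{2t+2,\lceil L/j\rceil\},$$
and links take $O(t)$ time.

For a query, walk from each argument towards its true root, one piece at a time. In each piece, record the piece and the vertex at which it was entered, find the piece's root, and follow that root's external parent. If the two lists end in different pieces, return $\emptyset$. Otherwise compare them from the end to find the deepest common piece, and return the nca of the two entry vertices in it.

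A piece incident to an external edge has at least $2^R$ vertices. Hence the query time is
$$O\big(D\,(1+n/2^R)\big)=O(\log n/\log t+n/t^t).\qquad∎$$

### 4.2 An Ackermann schedule

**Lemma 8.** Let $\lambda\ge4$ be an integer and let $h=\min\{i:A_i(\lambda)\ge n\}$. There is a schedule $\mathcal A(\lambda)$ with height at most $2h+1$ and $\Lambda\le2\lambda+2$.

*Proof.* Generate a tree in preorder by the following rules, stopping after node $L$.

- A node of depth less than $h$ has one child.
- A node numbered $a$, of depth between $h$ and $2h$, has $a+\lambda$ children.
- A node of depth $2h+1$ is a leaf.

We must show that node $L$ is reached. Ignore the stopping rule. For $k\le h+1$, let $F_k(a)$ be the first number after a subtree of height $k$ whose root is numbered $a$. With superscripts denoting iteration,
$$F_0(a)=a+1,\qquad F_{k+1}(a)=F_k^{(a+\lambda)}(a+1).$$
Thus $F_1(a)\ge2a$ and $F_2(a)\ge 2^{a+\lambda}=A_1(a+\lambda)$. Each $A_k$ is increasing, and $A_{k+1}(s)=A_k^{(s)}(1)$. Induction now gives $F_{k+1}(a)\ge A_k(a+\lambda)$ for $k\ge1$. Hence $F_{h+1}(h)\ge A_h(\lambda)\ge n>L$.

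Nodes $r\le h$ lie on the spine. Nodes $r>h$ have $\sigma(r)\ge h$ and depth at most $2h+1$. So (1) holds. Finally,
$$\Lambda\le\sum_{a\ge0}(a+\lambda)2^{-a}=2\lambda+2.\qquad∎$$

The value $h$ can be found from a table of the Ackermann values below $n$, as in [G], so the schedule can be built in $O(n)$ time.

### 4.3 Proof of Theorem 1

We run two instances of Proposition 7. The first is always up to date. The second has faster queries but may lag behind.

**The foreground structure.** Start from $\mathcal A(4)$, for which $h=\alpha(n)$. Define a new schedule as follows.

- Nodes $0<b<j$ keep their parents from $\mathcal A(4)$.
- Node $j$ has parent $g=\min\{h,j-1\}$.
- Nodes $b>j$ have their parents from the block schedule.

Since $g$ is an ancestor of $j-1$, the numbering is a preorder. To check (1), note that nodes $r\le g$ lie on the spine. If $g<r<j$, then $\sigma(r)=h$ and $\mathrm{dep}(r)\le2h+1$. Every $r\ge j$ is a spine node or a child of one.

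The parameters satisfy
$$J\le j,\qquad D\le 2\alpha(n)+1+\lceil L/j\rceil,\qquad \Lambda\le 10+1+\sum_{i\ge1}j2^{-ij}\le12.$$

Put $\tau=\lceil\log n/\log t\rceil+\alpha(n)$. The hypothesis on $t$ gives $\tau=O(t)$. So this structure has worst-case query time $O(\tau)$, worst-case link time $O(t)$, and total link time $O(n)$.

Every link is executed in this structure at once, and is also appended to a log.

**The background structure.** The $i$-th query belongs to *phase* $k\ge1$ if $2^{k-1}n<n+i\le2^kn$. At the start of phase $k$, restart a background process, reusing its memory. This process initializes a structure with schedule $\mathcal A(4\cdot2^k)$ and then executes the logged links from the beginning.

By Proposition 7 and Lemma 8, its total work in phase $k$ is $O(2^kn)$. When it is up to date, it answers a query in $O(\alpha(2^kn,n))$ time. Once $2^k\ge n$, this query time is constant, and we stop restarting.

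**Queries.** Advance the background process by $\tau$ machine instructions, stopping early if it has finished its initialization and all logged links. If it has finished, answer from the background structure. Otherwise suspend it and answer from the foreground structure.

The worst-case query time is $O(\tau)$, and the space is $O(n)$.

**Total time.** Each foreground answer is charged to the $\tau$ background instructions just executed. If $k^*$ is the last phase, the background work totals $O(2^{k^*}n)=O(n+q)$.

It remains to count the background answers. If $k^*=1$, each costs $O(\alpha(2n,n))=O(\alpha(n+q,n))$. If $k^*\ge2$, then $q>n$. We use the inequality $\alpha(2m,n)\ge\alpha(m,n)-1$ from [G, Appendix B]. Since phase $k$ has at most $2^kn$ queries, the background answers cost at most a constant times
$$\sum_{k\le k^*}2^kn\,\big(\alpha(2^{k^*}n,n)+k^*-k\big)=O\big(q\,\alpha(n+q,n)\big).\qquad∎$$

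## 5. Proof of Theorem 3

Let $c_0$ be a sufficiently large absolute integer constant, and set
$$z=wt,\qquad d=257t,\qquad C=z^{c_0t},\qquad M=\left\lfloor \frac{n}{2Cz^d}\right\rfloor.$$
If $M<4$, then $n\le z^{O(t)}$, and the theorem follows from $t_q\ge1$. Otherwise it suffices to prove $t_q>Mt$. Assume for a contradiction that $M\ge4$ and $t_q\le Mt$.

### 5.1 The forest and the test

Build $M$ disjoint *gadgets*. Each is based on a complete $z$-ary tree of depth $d$, called its *skeleton*. Every skeleton node $v$ has $C$ copies $(v,1),\dots,(v,C)$, which are vertices of the forest. This uses at most $2MCz^d\le n$ vertices.

For every non-root skeleton node $v$, with parent $v'$, choose an independent uniform permutation $\pi_v$ of $\{1,\dots,C\}$. Make $(v,s)$ a child of $(v',\pi_v(s))$. Each gadget thus consists of $C$ trees.

The links are performed bottom-up, in *epochs* $d,d-1,\dots,1$. Epoch $i$ gives the vertices of depth $i$ their parents.

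Let $Q=(x_1,\dots,x_M)$ consist of one leaf from each gadget, and let $\rho_\ell$ be any root of gadget $\ell$. The *test* of $Q$ with guesses $\rho_1,\dots,\rho_M$ performs
$$\mathrm{link}(x_2,\rho_1),\ \mathrm{link}(x_3,\rho_2),\ \dots,\ \mathrm{link}(x_M,\rho_{M-1})$$
and accepts if $\mathrm{nca}(x_1,\rho_M)\ne\emptyset$.

**Lemma 9.** The test is legal for all guesses. It accepts if and only if $\rho_\ell$ was the root of $x_\ell$ for every $\ell$.

*Proof.* Each link attaches a root to a vertex in a gadget that the test has not yet touched, so it is legal. If all guesses are right, the upward path from $x_1$ ends at $\rho_M$. If the first wrong guess is $\rho_\ell$, that path ends at the true root of $x_\ell$, which differs from the root $\rho_M$. ∎

### 5.2 Reduction to one epoch

Choose the leaves of $Q$ independently and uniformly. Let $P(Q)$ be the set of cells probed by the test with the correct guesses. Every test we consider starts from the memory state just after epoch 1.

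Averaging over the permutations, $Q$, and the algorithm's coins,
$$\mathbb E|P(Q)|\le (M-1)t+t_q\le2Mt. \tag{6}$$

Fix an epoch $i$. It has $K=MCz^i$ links, and the later epochs together have at most $2K/z$ links. Let $W$ be the set of cells written in epoch $i$, let $Y$ be the set written in later epochs, and put $S=W\setminus Y$. Consider four conditions:

- **(a)** $|W|\le8Kt$.
- **(b)** $|Y|\le16K/w$.
- **(c)** $\mathbb E_Q|P(Q)|\le16Mt$.
- **(d)** $\mathbb E_Q|P(Q)\cap S|\le M/64$.

By Markov's inequality, each of (a), (b) and (c) fails with probability at most $1/8$.

**Lemma 10.** Fix the coins of all operations and the permutations of all epochs other than $i$. Over the tuple $f$ of epoch-$i$ permutations, the probability that (a)–(d) all hold is at most $1/8$.

Given this lemma, (d) fails with probability at least $1/2$, so $\mathbb E|P(Q)\cap S|\ge M/128$. The sets $S$ of different epochs are disjoint. Hence $\mathbb E|P(Q)|\ge dM/128>2Mt$, contradicting (6). It remains to prove the lemma.

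### 5.3 Proof of Lemma 10

Let $G$ be the set of tuples $f$ satisfying (a)–(d). The plan is to find a large subset of $G$ on which $O(K)$ bits determine a constant fraction of the links of epoch $i$.

**Step 1: a common filter.** Form a random set $F$ of addresses by including each independently with probability $1/z$. For $f\in G$, condition (a) gives $\Pr[W\subseteq F]\ge z^{-8Kt}$. Conditioned on $W\subseteq F$, condition (c) gives
$$\mathbb E_F\,\mathbb E_Q|(P(Q)\setminus W)\cap F|\le16Mt/z=16M/w.$$
By Markov's inequality and averaging, there are a fixed set $F$ and a subset $G'\subseteq G$ with
$$\Pr[G']\ge\tfrac12z^{-8Kt}\Pr[G], \tag{7}$$
such that every $f\in G'$ satisfies
$$W\subseteq F\qquad\text{and}\qquad\mathbb E_Q|(P(Q)\setminus W)\cap F|\le32M/w.$$

**Step 2: few cells support many tests.** Fix $f\in G'$. Call $Q$ *cheap* if
$$|P(Q)\cap S|\le M/8\qquad\text{and}\qquad|(P(Q)\setminus W)\cap F|\le256M/w.$$
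By Markov's inequality, $Q$ is cheap with probability at least $3/4$.

Let $V(Q)$ be the set of depth-$i$ ancestors of the leaves in $Q$. It consists of one uniform depth-$i$ vertex from each gadget, chosen independently. There are $K$ depth-$i$ vertices in all.

*Claim.* There is a family $\mathcal Q$ of at most $4K/M$ cheap tuples such that
$$\Big|\bigcup_{Q\in\mathcal Q}V(Q)\Big|\ge K/8\qquad\text{and}\qquad\Big|S\cap\bigcup_{Q\in\mathcal Q}P(Q)\Big|\le528K/w.$$

*Proof of the claim.* Build $\mathcal Q$ in rounds. A vertex is *covered* if it lies in $V(Q)$ for some chosen $Q$. Start a new round whenever the covered set $U$ has size less than $K/8$.

Call $Q$ a *candidate* for this round if it is cheap and $|V(Q)\setminus U|\ge M/2$. Since $\mathbb E_Q|V(Q)\cap U|<M/8$, the second condition fails with probability at most $1/4$. So a random $Q$ is a candidate with probability at least $1/2$.

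Pad $S$ with dummy elements to size $N=8Kt$. Note that $N/z^2\ge M$, because $C\ge z^2$. Choose a uniform subset $S'$ of size $s=\lceil2N/z^2\rceil\le3N/z^2$. It contains any given $u\le M/8$ elements with probability at least
$$\big((s-u)/N\big)^u\ge z^{-2u}\ge z^{-M/4}.$$
Call a candidate *resolved* if $P(Q)\cap S\subseteq S'$. By averaging, we can fix $S'$ so that a random $Q$ is a resolved candidate with probability at least $\frac12z^{-M/4}$.

While some resolved candidate has at least $M/4$ uncovered vertices in $V(Q)$, add it to $\mathcal Q$. When there is none, the round ends. Let $\Delta$ be the set of vertices newly covered in the round, and put $\delta=|\Delta|/K$. Every resolved candidate now satisfies $|V(Q)\cap\Delta|\ge M/4$.

For a random $Q$, the quantity $|V(Q)\cap\Delta|$ is a sum of independent indicators with total mean $\delta M$. The Chernoff bound $\Pr[X\ge a]\le(e\,\mathbb EX/a)^a$ gives
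$$\tfrac12z^{-M/4}\le(4e\delta)^{M/4}.$$
Since $M\ge4$, it follows that $\delta\ge1/(8ez)\ge1/(22z)$.

The sets $\Delta$ of different rounds are disjoint, so there are at most $22z$ rounds. Their samples contain at most $22z\cdot3N/z^2=528K/w$ cells in total, and include $P(Q)\cap S$ for every $Q\in\mathcal Q$. Each chosen tuple covers at least $M/4$ new vertices, so $|\mathcal Q|\le4K/M$. This proves the claim.

**Step 3: counting.** For each $f\in G'$, fix such a family $\mathcal Q$ and put
$$Z=Y\cup\bigcup_{Q\in\mathcal Q}\big(P(Q)\cap F\big).$$
A cell of $P(Q)\cap F$ lies in $Y$, in $S$, or outside $W$. By (b), the claim and cheapness,
$$|Z|\le(16+528+1024)K/w=1568K/w.$$

The *signature* of $f$ is the set $Z$ together with the contents of its cells after epoch 1. The number of possible signatures is at most
$$(2^{2w}+1)^{1568K/w}\le2^{4704K}.$$

Suppose $f,f'\in G'$ have the same signature. Their memories after epoch 1 agree on $Z$. They also agree outside $F\cup Z$, because neither run writes such a cell in epoch $i$ or later, and the runs are identical before epoch $i$.

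Take any $Q$ in the family of $f$, with the guesses that are correct for $f$. Under $f$, this test probes only cells on which the two memories agree. It therefore runs identically under $f'$, and accepts. By Lemma 9 it is legal under $f'$, and the algorithm never errs. So every leaf of $Q$ has the same root under $f$ and $f'$.

The depth-$i$ ancestor of a leaf does not depend on $f$. Also, the copies of any depth-$(i-1)$ skeleton node are mapped to the roots of their gadget by a fixed bijection. Hence $f$ and $f'$ give the same parent to every covered vertex, and there are at least $K/8$ such vertices.

A uniform permutation of $\{1,\dots,C\}$ takes prescribed values at $u$ given points with probability at most
$$\frac1{C(C-1)\cdots(C-u+1)}\le(C!)^{-u/C}\le(e/C)^u.$$
So the tuples of $G'$ with any one signature have total probability at most $(e/C)^{K/8}$. With (7), this gives
$$\Pr[G]\le2\,z^{8Kt}\,2^{4704K}\,(e/C)^{K/8}.$$
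Since $C=z^{c_0t}$ and $z^t\ge2$, this is at most $1/8$ for a large enough absolute constant $c_0$. This proves Lemma 10 and Theorem 3. ∎

## 6. What remains open

For $t=(\log n)^{o(1)}$, our upper bound $n/t^{\Omega(t)}$ and lower bound $n/(\log n)^{O(t)}$ are both $n^{1-o(1)}$, but they do not match in the finer sense of Corollary 4. Theorem 3 also does not cover algorithms that may err.
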